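\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\mathrm{ad}^0}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title{The Artin formalism for triple product $p$-adic $L$-functions over totally real fields}
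\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish an Artin formalism for the $g$-dominant $p$-adic $L$-function of $f\otimes g\otimes g^c$ over totally real fields of even degree in which $p$ splits completely. The form $g$ need not have CM, and $f$ varies over a full self-dual deformation space. The formula is a sum of products, indexed by sets of primes above $p$. We deduce it from a Gross--Kohnen--Zagier theorem for BDP $p$-adic $L$-values of Hilbert modular forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbf f$ and $\mathbf g$ be Hida families of elliptic modular forms, with $\mathbf f$ of root number $-1$. B\"uy\"ukboduk and Sakamoto \cite{BS} conjectured a factorization
\begin{equation}\label{BS}
\cL_p^{\mathbf g}(\mathbf f\otimes\mathbf g\otimes\mathbf g^c)^2\doteq \cL_p^{\rm ad}(\mathbf f\otimes\ad\mathbf g)\cdot{\rm Log}({\rm BK}^\dagger_{\mathbf f})
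\end{equation}
on the locus where $\mathbf g$ and $\mathbf g^c$ have the same weight. The left side interpolates no complex $L$-value there. B\"uy\"ukboduk and Casazza \cite{BC} proved \eqref{BS} when $\mathbf g$ has CM.

This paper treats the problem for Hilbert modular forms, without a CM hypothesis. There are no Beilinson--Kato or Beilinson--Flach classes to work with in this setting, and the formula takes a different shape. We fix notation in \S\ref{setup} and state the results in \S\ref{results}.

\subsection{The set-up}\label{setup}
Let $F$ be a totally real field of even degree $d$, and let $p\ge5$ split completely in $F$. Fix $\CC\simeq\CC_p$. This identifies the set $I$ of embeddings of $F$ with the set of primes above $p$. We write $a^l=\prod_{v\in I}a_v^{l_v}$ for $l\in\ZZ^I$. An integer stands for a constant vector, and a subset $S\subset I$ for its indicator vector.

Let $R=\cO_F\otimes\ZZ_{(p)}$ and $\cO_p=\cO_F\otimes\ZZ_p$. A subscript $+$ means totally positive (determinant). Let $\A$ be the ring of finite ad\`eles of $F$ \emph{away from $p$}. Put $G={\rm PGL}_2$ and $W=W(\overline{\mathbb F}_p)$. The character of $F(\sqrt a)/F$ is denoted by $\chi_a$.

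\subsubsection{The self-dual deformation space}
Let $B/F$ be the quaternion algebra ramified exactly at the infinite places. Let $\Sigma$ be a finite set of primes away from $p$, containing those that divide $2\,{\rm disc}(F)$. Let $K\subset G(\A)$ be a compact open subgroup, maximal outside $\Sigma$, and so small that $G(\cO_p)$ acts freely on
\[
\Omega=B^\times\backslash G(\A)\times G(F_p)/K .
\]
The operators $T_v$, $v\notin\Sigma\cup I$, topologically generate the big Hecke algebra acting on continuous functions on $\Omega$. Let $\TT$ be its localization at a maximal ideal $\m$, with scalars extended to $W$. Normalize the residual representation $\bar\rho$ to have cyclotomic determinant. We assume throughout:
\begin{itemize}
\item[\bf(NA)] For each $v\mid p$, the semisimplification of $\bar\rho|_{G_{F_v}}$ is a sum of two nontrivial characters.
\end{itemize}
The self-dual twist of a non-anomalous Hida family lies in such a space ${\rm Spec}\,\TT$.

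A point $x$ of $\TT$ is \emph{classical} if it comes from a holomorphic cuspidal representation $\pi_x$ of $G$ with $K$-fixed vectors. Write $2k$ for its weight. We call $x$ \emph{crystalline} if $\pi_x$ is unramified at $p$. Its \emph{sign} is then the set $\{v\in I: k_v\text{ is even}\}$. We write $\pi^p$ for the component of $\pi$ on $G(\A)$, and put $\varepsilon^p(\pi)=\prod_{v\nmid p\infty}\varepsilon(\pi_v)$.

Each classical $x$ has a $p$-adic primitive $P_x$ of weight $0$ (see \S\ref{BDP}). It is the analogue of $d^{-k}f^{[p]}$.

\subsubsection{Triple product $p$-adic $L$-functions}
Let $\tau$ be a holomorphic cuspidal representation of $\GL_2$ of weight $l$, with all $l_v\ge2$ of the same parity. Assume that $\tau$ is unramified and ordinary at $p$. Ordinary stabilization realizes $\tau^p$ as a direct summand of the ordinary $p$-adic forms of weight $l$. For arbitrary test vectors $g\in\tau^p$ and $g^\vee\in(\tau^p)^\vee$, put
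\[
\cL_p^g(x)=\langle g^\vee,{\rm pr}_\tau\, e(P_x\,g)\rangle ,
\]
where $e$ is Hida's projector. This is the usual construction \cite{HT,Hs} of the $g$-dominant square-root $p$-adic $L$-function at $(\pi_x,\tau,\tau^\vee)$, without normalizing factors.

\subsection{The Artin formalism}\label{results}
The complex identity to be imitated is
\[
L(s,\pi\times\tau\times\tau^\vee)=L(s,\pi)\,L(s,\pi\times\ad\tau).
\]

\subsubsection{}
Here is a heuristic for the shape of the answer. At each $v\mid p$, the $g$-dominant Selmer condition mixes the two summands. The Pfaffian that measures the Selmer group should therefore have a Laplace expansion
\[
\sum_{S\subset I}\mathscr L_{I\setminus S}(\pi)\cdot\mathscr L_S(\pi\times\ad\tau),
\]
with $|S|$ of a fixed parity. This has $2^{d-1}$ terms. Over $\QQ$ there is one term, as in \eqref{BS}.

\subsubsection{Main results}
Let $x$ be crystalline of weight $2k$, and let $h_x$ be its Shimura correspondent of weight $k+\frac12$ (\S\ref{half}). In \eqref{FJ} we attach to $h_x$ and $(\tau,g,g^\vee)$ a number $\mathcal P(x,\tau)$. In the balanced range, where $k_v<l_v$ for all $v$, it is a classical Fourier--Jacobi period. By the Ichino--Qiu formula \cite{Ich,Qiu}, its absolute square is then $L(\frac12,\pi_x\times\ad\tau)$ up to Petersson norms and local integrals.

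\begin{theorem}\label{main}
There are elements $\cL_p^S\in\TT\otimes_W\CC_p$, for $S\subset I$, such that
\[
\cL_p^g(x)=\sum_{S\subset I}\cL_p^S(x)
\]
at every classical point $x$. They have the following properties.
\begin{enumerate}
\item[i)] $\cL_p^S(x)=0$ unless $(-1)^{|S|}=\varepsilon^p(\pi_x)$.
\item[ii)] If $x$ is crystalline of sign $S$, then
\[
\cL_p^S(x)=\mathscr C(x)\cdot\mathcal P(x,\tau),
\]
where $\mathscr C(x)\in\CC_p$ is independent of $\tau$, $g$ and $g^\vee$.
\item[iii)] If $x$ is crystalline of sign $I\setminus S$ and $L(\frac12,\pi_x)=0$, then $\cL_p^S(x)=0$.
\item[iv)] Crystalline points of sign $S$ are Zariski dense in each component of ${\rm Spec}\,\TT$ on which $\cL_p^S\ne0$.
\end{enumerate}
\end{theorem}

Thus each summand is a square-root $p$-adic $L$-function for $\pi\times\ad\tau$, up to a factor that depends on $\pi$ alone. Part (iii) shows that this factor detects the vanishing of $L(\frac12,\pi)$ at the points of opposite sign.

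\subsubsection{}
Theorem \ref{main} rests on a statement of the same kind for BDP $p$-adic $L$-values. Put
\[
\Xi=\{\xi\in F_+ : -\xi\in\cO_p^{\times2}\}.
\]
For $\xi\in\Xi$, the $2^d$ square roots $\delta\in\cO_p^\times$ of $-\xi$ correspond to the CM types of $F(\sqrt{-\xi})$. Let $\cL^{\rm BDP}_\delta(\phi)(x)$ be the sum of $P_x$ over the CM points of type $\delta$, weighted by a tame test function $\phi$ (\S\ref{BDP}). These toric sums are the values at the trivial character of the anticyclotomic $p$-adic $L$-functions constructed as in \cite{BDP,Hs2}. They lie outside the range of interpolation.

\begin{theorem}\label{GKZ}
Let $x$ be crystalline of weight $2k$. There is a constant $\mathscr C(x)$ such that, for all $\phi$ and all $\xi\in\Xi$,
\[
\sum_{\delta^2=-\xi}\delta^{k-1}\,\cL^{\rm BDP}_\delta(\phi)(x)=\mathscr C(x)\cdot a_\xi\bigl(h_x(\phi)\bigr).
\]
\end{theorem}

Here $a_\xi$ is the $\xi$-th Fourier coefficient. By Waldspurger's formula, its square is $L(\frac12,\pi_x\otimes\chi_{-\xi})$ up to a period and local factors. The constant $\mathscr C(x)$ is the same in both theorems.

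\subsubsection{Earlier work}
The factorizations in \cite{Gr,Da,BDV,BC} are over $\QQ$, and are proved by comparing motivic classes. For $\mathbf g$ without CM, \cite{BCPV} reduces \eqref{BS} to an extension of the Gross--Kudla conjecture and the existence of $\cL_p^{\rm ad}$. Theorem \ref{GKZ} is the counterpart of the BDP factorization in \cite{BC}. In weight two over $\QQ$, its analogue follows from \cite{BDP} and \cite{GKZ}. For $d>1$, however, $P_x$ is a primitive in $d$ variables at once, and no interpretation of its CM values by algebraic cycles is known in general.

Our proof has three steps.
\begin{itemize}
\item A trace formula expresses $\cL_p^g$ through CM sums, and shows that these are the coefficients of a $p$-adic form of half-integral weight (\S\ref{trace}). This combines the $p$-adic trace formulas of Dwork, Monsky and Koike \cite{Ko} with Zagier's idea of inserting a function into the Eichler--Selberg formula \cite{Za}.
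\item The $p$-adic Langlands correspondence bounds the module of toric periods on $B$ (\S\ref{toric}). Its splitting by signs is an automorphic analogue of the local sign decomposition of \cite{BKNO}, which suggested the form of our results.
\item That bound forces the $p$-adic form to be classical at crystalline points of the right sign (\S\ref{fact}).
\end{itemize}

\subsubsection{What is not proved}
Our argument needs $d$ to be even, so it does not cover \eqref{BS} itself. We do not show that $\mathscr C(x)\neq0$, and we do not identify it with a regulator. We work with arbitrary test vectors and do not evaluate local integrals.

\section{$p$-adic $L$-functions}

\subsection{$p$-adic Hilbert modular forms}\label{padic}
Let $\Gamma\subset\SL_2(\cO_F)$ be a neat principal congruence subgroup of level prime to $p$, with closure $\widehat\Gamma\subset\SL_2(\A)$. Let $X_\Gamma$ be the Hilbert--Blumenthal moduli scheme over $W$ with complex points $\Gamma\backslash\mathbb H^I$. The ordinary locus of its minimal compactification is affine.

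A \emph{$p$-adic form} is a function on the Igusa tower over the ordinary locus, for some $\Gamma$. The group $\SL_2(\A)$ acts on these forms. Let $\mathbf S_l(\Gamma)$ be the $W$-module of $p$-adic cusp forms of weight $l\in\ZZ^I$. We use the following standard facts \cite{Ka,Hi}.
\begin{itemize}
\item[(H1)] The Igusa tower is irreducible. The $q$-expansion and Koecher principles hold modulo each $p^r$. Classical forms of level $\Gamma_1(p^r)$ at $p$ are $p$-adic forms.
\item[(H2)] Multiplying the $n$-th coefficient by a continuous function of $n\in\cO_p$ preserves $p$-adic cusp forms and commutes with $\SL_2(\A)$.
\item[(H3)] Given $r$, let $m$ be a sufficiently divisible multiple of $(p-1)p^{r-1}$. Then $M=\mathbf S_l(\Gamma)/p^r$ is the increasing union of the finite free direct summands $M_j=S_{l+jm}(\Gamma,W)/p^r$. The same holds for forms of parallel weight that need not be cuspidal.
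\item[(H4)] The $\SL_2(\A)$-orbit of an ordinary point modulo $p$ is Zariski dense \cite{Ch}. By (H1), it is dense at each level of the Igusa tower.
\end{itemize}

\subsection{Forms of half-integral weight}\label{half}
Let $V$ be the space of trace zero matrices in $M_2$, with the quadratic form $\det$. The metaplectic cover $\widetilde G$ of $\SL_2(\A)$ acts on the Schwartz space $\cS(V(\A))$ by the Weil representation $\omega$, which preserves $W$-valued functions. It also acts on holomorphic forms of half-integral weight. All such forms below have level prime to $p$.

Let $\pi$ be holomorphic and cuspidal of weight $2k$, unramified at $p$. It is tempered \cite{Bl}. Put
\[
\sigma(\pi)=(\cS(V(\A))\otimes\pi^p)_{G(\A)} .
\]
We need the following parts of Waldspurger's theory \cite{Wa1,Wa2}; for (W1) see also \cite{GS}.
\begin{itemize}
\item[(W1)] The $\widetilde G$-module $\sigma(\pi)$ is irreducible, and $-1\in{\rm O}(V)$ acts on it by $\varepsilon^p(\pi)$. For $v\notin\Sigma\cup I$ there is a spherical Hecke operator $\widetilde T_v$ of $\widetilde G$, with coefficients in $W$, which acts as $T_v$ does on the standard function $\mathbf 1_{V(\cO_v)}$.
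\item[(W2)] Let $S(\pi)$ be the space of cusp forms of weight $k+\frac12$ on which $\widetilde T_v=T_v(\pi)$ for almost all $v$. It is a multiplicity-free sum of irreducible $\widetilde G$-modules. It contains $\sigma(\pi)$ if and only if $\varepsilon(\pi)=1$. If all $k_v\geq2$, the spaces $S(\pi)$ span the cusp forms of weight $k+\frac12$.
\item[(W3)] Let $\widetilde K\subset\widetilde G$ be compact open and spherical outside $\Sigma$. If $S(\pi)^{\widetilde K}\ne0$, then $\pi$ is unramified outside $\Sigma$, and $\widetilde T_v=T_v(\pi)$ on this space for all $v\notin\Sigma\cup I$. The conductor of $\pi$ and $\dim S(\pi)^{\widetilde K}$ are bounded in terms of $\widetilde K$.
\item[(W4)] If $L(\frac12,\pi\otimes\chi_{-\xi})=0$, then $a_\xi$ vanishes on $S(\pi)$.
\item[(W5)] Let $a\in F_+\cap\cO_p^{\times2}$. The theta lift of $\pi\otimes\chi_a$ from $(B^{{\rm tr}=0},a\,{\rm Nrd})$ is nonzero if and only if $L(\frac12,\pi\otimes\chi_a)\ne0$. It then gives the unique summand of $S(\pi)$ whose local components have Whittaker models of index $-a$. Its component at $v$ is that of $\sigma(\pi)$ if $a\in F_v^{\times2}$ or if $\pi_v$ is unramified.
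\end{itemize}

For a classical point $x$, let $f_x\in\pi_x^p$ be the vector that has Kirillov function $\mathbf 1_{\cO_v^\times}$ at each $v\in\Sigma$ and is the normalized spherical vector elsewhere. Suppose that $x$ is crystalline. If $\varepsilon(\pi_x)=1$, fix an embedding $\sigma(\pi_x)\subset S(\pi_x)$, and let $h_x(\phi)$ be the image of $\phi\otimes f_x$. Otherwise put $h_x=0$.

For each $\xi\in\Xi$, fix a root $\delta_\xi\in\cO_p^\times$ of $-\xi$. A \emph{coefficient system} is a function on $\Xi\times\widetilde G$. A form $h$ of weight $\kappa+\frac32$ has the coefficient system
\[
[h](\xi,\tilde g)=\delta_\xi^{-\kappa}\,a_\xi(\tilde gh).
\]

\begin{lemma}\label{span}
The map $h\mapsto[h]$ is injective on $S(\pi)$. Every irreducible summand of $S(\pi)$ is a theta lift as in {\rm(W5)}.
\end{lemma}
\begin{proof}
Extracting the coefficients indexed by $\Xi$ is an integral operator over the unipotent group at $p$. The local representations at $p$ are irreducible unramified principal series. A spherical Whittaker function of unit index is determined by its value at $1$, by the Hecke recursion, so this value is nonzero. Hence the operator does not kill the spherical vector. This proves injectivity.

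Given a summand, choose $\xi\in F_+$ such that $a_\xi$ is nonzero on it. Then $\varepsilon(\pi\otimes\chi_{-\xi})=1$ by (W4). Consider those $a\in F_+\cap\cO_p^{\times2}$ that lie in $-\xi F_v^{\times2}$ whenever $\pi_v$ is ramified. For them,
\[
\varepsilon(\pi\otimes\chi_a)=(-1)^d\,\varepsilon(\pi\otimes\chi_{-\xi})=1 .
\]
By \cite{FH}, one of them has $L(\frac12,\pi\otimes\chi_a)\ne0$. The summand has local Whittaker models of index $-a$, so (W5) applies.
\end{proof}

\subsection{BDP $p$-adic $L$-values}\label{BDP}
\subsubsection{}
Let $x$ be classical, and let $f\in\pi_x^p$ have Whittaker function $\mathrm W_f$. For $u\in G(\A)$ put
\[
P(f)_u=\sum_{n\in R_+^\times}\mathrm W_f(\diag(n,1)u)\,q^n .
\]
Multiplying the $n$-th coefficient by $n^k$ gives a classical form of weight $2k$, with Kirillov function $\mathbf 1_{\cO_p^\times}$ at $p$. By (H1) and (H2), $P(f)_u$ is a $p$-adic cusp form of weight $0$. Together the $P(f)_u$ define a function on the ordinary locus of the Shimura variety of $G$, and $f\mapsto P(f)$ is $G(\A)$-equivariant. We set $P_x=P(f_x)$.

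\subsubsection{}
A totally elliptic $\gamma\in\GL_2(F)_+$ has a unique fixed point $z_\gamma\in\mathbb H^I$. Put $\lambda_\gamma=\overline{j(\gamma,z_\gamma)}\in\CC^I$. This is a choice of eigenvalue of $\gamma$ at each $v\in I$.

Let $V_\Xi=\{\nu\in V(R):\det\nu\in\Xi\}$. For $\nu\in V_\Xi$ we have $\lambda_\nu^2=-\det\nu$, so $\lambda_\nu\in\cO_p^\times$. The CM point $z_\nu$ is the canonical lift of an ordinary point, and so is defined over $W$.

For $\beta\in\mathbf S_0(\Gamma)$, a $\Gamma$-invariant $\phi\in\cS(V(\A))$ and $\kappa\in\ZZ^I$, put
\[
\Theta_\kappa(\phi,\beta)=\vol(\widehat\Gamma)\sum_{\nu\in V_\Xi/\Gamma}\phi(\nu)\,\beta(z_\nu)\,\lambda_\nu^\kappa\,q^{\det\nu}.
\]
This is independent of $\Gamma$. Write $\phi^u(\nu)=\phi(u^{-1}\nu u)$. The function $u\mapsto\Theta_\kappa(\phi^u,P(f)_u)$ is smooth and left invariant under $G(R)_+$. By strong approximation it factors through a finite quotient group of $G(\A)$. Let $\Theta_\kappa(\phi,f)$ be its average. The values $\cL_\delta^{\rm BDP}$ collect the terms with $\lambda_\nu=\delta$:
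\[
\Theta_\kappa(\phi,f_x)=\sum_{\xi\in\Xi}\ \sum_{\delta^2=-\xi}\delta^\kappa\,\cL^{\rm BDP}_\delta(\phi)(x)\,q^\xi .
\]

For $S\subset I$, define the coefficient system
\[
c^S(\phi,f)(\xi,\tilde g)=\delta_\xi^{-S}\,a_\xi\bigl(\Theta_S(\omega(\tilde g)\phi,f)\bigr).
\]
It is invariant under the diagonal action of $G(\A)$ on $(\phi,f)$. Hence $c^S$ is a $\widetilde G$-equivariant map from $\sigma(\pi_x)$ to coefficient systems. Replacing $\nu$ by $-\nu$ and using (W1), we find
\begin{equation}\label{parity}
\Theta_S(\phi,f)=0\qquad\text{unless }(-1)^{|S|}=\varepsilon^p(\pi_x).
\end{equation}

\section{A trace formula for ordinary CM points}\label{trace}

\subsection{Hecke operators}
Let $\Phi\in\cS(M_2(\A))$ be $W$-valued and bi-invariant under $\widehat\Gamma$. For $n\in R_+$, define an operator on classical forms of weight $l$ by
\[
T(\Phi,n)\,g(z)=n^{l-1}\sum_{\gamma\in\Gamma\backslash M_2(R),\ \det\gamma=n}\Phi(\gamma)\,j(\gamma,z)^{-l}g(\gamma z).
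\]
When all $l_v>2$, we have two classical results of Shimizu.
\begin{itemize}
\item[(S1)] The series $\sum_nT(\Phi,n)q^n$ is a cusp form of weight $l$ with values in ${\rm End}\,S_l(\Gamma)$. It is equivariant in $\Phi$ for the Weil representation of $\SL_2(\A)$ attached to $(M_2,\det)$. This is the theta lift of \cite{Sh2}.
\item[(S2)] Suppose that, at some place, all matrices in the support of $\Phi$ have irreducible characteristic polynomial. Then
\[
\Tr T(\Phi,n)=\sum_\gamma\Phi(\gamma)\,\mu_l(\gamma),\qquad \mu_l(\gamma)=\prod_{v\in I}\frac{\lambda_{\gamma,v}^{l_v-1}}{\lambda_{\gamma,v}-\bar\lambda_{\gamma,v}} .
\]
The sum is over $\Gamma$-conjugacy classes of totally elliptic $\gamma\in M_2(R)$ of determinant $n$ \cite{Sh1}. The usual sign $(-1)^d$ is $1$ here.
\end{itemize}

\subsubsection{}
Over the ordinary locus, a Hecke correspondence has an open and closed part on which the isogeny $A_z\to A_{\gamma z}$ is \'etale. This part defines an operator $T^\circ(\Phi,n)$ on $\mathbf S_l(\Gamma)$, for any $l$. The other parts contribute multiples of $p^{\min l_v-1}$ to $T(\Phi,n)$, as one sees on $q$-expansions. So, for $j$ large in terms of $l$ and $r$, the operator $T^\circ(\Phi,n)$ preserves $M_j$ and acts there as $T(\Phi,n)$ in weight $l+jm$.

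Let $U=T^\circ(\mathbf 1_{p\widehat\Gamma},p^2)$. It commutes with every $T^\circ$. It is the normalized trace of a map $\Fr$, division by the canonical subgroup of level two, so $U(\Fr^*\beta\cdot g)=\beta\,Ug$. For $n\in p^2R$ we have
\begin{equation}\label{factorU}
T^\circ(\Phi,n)=T^\circ(\Phi(p\,\cdot),n/p^2)\circ U .
\end{equation}

There is a constant $C$ such that $UM_j\subset M_{\lfloor j/p^2\rfloor+C}$. To see this, let $b_i$ be homogeneous generators of the graded ring of forms of parallel weights $jm$. View them as functions modulo $p^r$. Modulo $p$, the map $\Fr$ is the $p^2$-power Frobenius up to a semilinear automorphism. So there are forms $b_i'$, of the same weights as the $b_i$, with $\Fr^*b_i'\equiv b_i^{p^2}\bmod p$. Hence
\[
\Fr^*(b_i')^{p^{r-1}}\equiv b_i^{p^{r+1}}\pmod{p^r}.
\]
The graded module of cusp forms of weights $l+jm$ is finite over the ring generated by the $b_i^{p^{r+1}}$. The projection formula now gives the bound.

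\subsubsection{}
Multiplication by a $p$-adic form $\beta$ of weight $0$ shifts the filtration $(M_j)$ by a constant. So for $n\in p^2R$, the operator $T^\circ(\Phi,n)\beta$ maps $M_j$ into $M_{j-1}$ for large $j$. Its trace on $M_j$ is then independent of $j$. Letting $r$ vary, we obtain $\Tr(T^\circ(\Phi,n)\beta)\in W$. The usual cyclicity of traces applies, since all computations take place on finite free modules. In particular, $\vol(\widehat\Gamma)\Tr$ does not change when $\Gamma$ shrinks.

\subsection{The trace formula}
Let $E_n$ be the set of totally elliptic $\gamma\in M_2(R)$ of determinant $n$ such that every $\lambda_{\gamma,v}$ is a $p$-adic unit.

\begin{theorem}\label{TF}
Let $n\in p^2R_+$ and $\beta\in\mathbf S_0(\Gamma)$. Then
\[
\Tr\bigl(T^\circ(\Phi,n)\beta\mid\mathbf S_l(\Gamma)\bigr)=\sum_{\gamma\in E_n/\Gamma}\Phi(\gamma)\,\mu_l(\gamma)\,\beta(z_\gamma).
\]
\end{theorem}
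\begin{proof}
\emph{Localization.} Suppose first that $\Phi$ cuts out a single double coset. Let $Y$ be the minimally compactified correspondence that defines $T=T^\circ(\Phi,n)$. Let $p_1,p_2$ be its projections to $z$ and $\gamma z$. Away from the cusps, $p_2$ is \'etale. The map $p_1$ factors through Frobenius modulo $p$, so $dp_1\equiv0$.

For a function $b$ on $Y$, let $T_b$ be the operator obtained by inserting $b$ between pull-back and trace. It has a trace, because $p_2$ identifies $Y$ with an ordinary locus of finer tame level. For a function $a$ on the base, $T_{p_1^*a\cdot b}=aT_b$ and $T_{b\cdot p_2^*a}=T_ba$. By cyclicity, the functional $b\mapsto\Tr T_b$ kills the ideal generated by all $p_1^*a-p_2^*a$. So, modulo $p^r$, it factors through the ring of the fixed scheme.

Away from the cusps the fixed scheme is \'etale, since $dp_2-dp_1$ is invertible. It is therefore Artinian, and its interior points lift uniquely to $W$. Over $\CC$ these lifts are the $z_\gamma$, for $\gamma\in E_n/\Gamma$ in the double coset. Indeed, $\lambda_\gamma$ gives the action of the isogeny on differentials, so it is a unit exactly when the isogeny is \'etale. Thus
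\begin{equation}\label{local}
\Tr(T\beta)=\sum_{\gamma\in E_n/\Gamma}\Phi(\gamma)\,m_\Gamma(\gamma)\,\beta(z_\gamma)+(\text{a term supported at the fixed cusps}),
\end{equation}
where $m_\Gamma(\gamma)\in W$ does not depend on $\beta$. Here $\beta$ need not be cuspidal.

\emph{The cusps.} Write $T=T'U=UT'$ as in \eqref{factorU}. Then
\[
\Tr(T\,\Fr^*\beta)=\Tr(T'\beta U)=\Tr(T\beta).
\]
The map $\Fr$ commutes with the correspondence and is injective on $\overline{\mathbb F}_p$-points, so it permutes the interior fixed points. Replace $\beta$ by $(\Fr^N)^*\beta$, with $N$ large and sufficiently divisible. This changes neither the trace nor the sum in \eqref{local}. If $\beta$ is cuspidal, the new function vanishes to arbitrarily high order at the cusps. So the cusp term is zero.

\emph{The local terms.} Consider
\[
\mathcal E=\SL_2(R)\backslash(E_n\times\SL_2(\A)),\qquad \mathcal E/\widehat\Gamma=E_n/\Gamma .
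\]
As $\Gamma$, $\Phi$ and the cusp form $\beta$ vary, the functions $\Phi(\gamma)\beta(z_\gamma)$ span $C_c^\infty(\mathcal E)$. This is because $\Phi$ can isolate one trace, classes with the same trace have distinct fixed points, and cusp forms separate points. Since $\vol(\widehat\Gamma)\Tr$ is independent of the level, the numbers $\vol(\widehat\Gamma)m_\Gamma(\gamma)$ define a distribution on $\mathcal E$.

This distribution is invariant under $\SL_2(\A)$ and under conjugation by $\GL_2(R)_+$, as traces are. Two elements of $E_n$ with the same trace are conjugate under $\GL_2(R)$, because $R[\gamma]$ is semilocal and \'etale over $R$. They have the same unit root $\lambda_\gamma$, so the conjugating element lies in $\GL_2(R)_+$. Uniqueness of invariant measures now shows that $m_\Gamma(\gamma)$ depends only on ${\rm tr}\,\gamma$ and $n$.

To compute it, let $\Phi$ cut out $\widehat\Gamma\gamma\widehat\Gamma$, with $\Gamma$ very small. Then (S2) applies and no cusp is fixed. Moreover, every totally elliptic element of the double coset has the same trace as $\gamma$. Take $\beta=1$ in \eqref{local}, and compare with (S2) in weight $l+jm$. For large $j$, the classes outside $E_n$ contribute $0$ modulo $p^r$. Each class in $E_n$ contributes $\mu_l(\gamma)$. This holds for all $r$, so $m_\Gamma(\gamma)=\mu_l(\gamma)$.
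\end{proof}

Write $M_2=F\oplus V$, $\gamma=t+\nu$ and $\Phi=\phi^0\otimes\phi$. Then $\lambda_\gamma=t+\lambda_\nu$ and $\det\gamma=t^2-\lambda_\nu^2$. Theorem \ref{TF} becomes
\begin{equation}\label{H}
\begin{aligned}
H_l(\Phi,\beta)&:=\vol(\widehat\Gamma)\sum_{n\in p^2R_+}\Tr(T^\circ(\Phi,n)\beta)\,q^n\\
&\phantom{:}=\vol(\widehat\Gamma)\sum_{\nu\in V_\Xi/\Gamma}\ \sum_{\substack{t\in R\\ t\equiv\lambda_\nu\ (p^2)}}\phi^0(t)\phi(\nu)\beta(z_\nu)\,(t+\lambda_\nu)^{l-1}(2\lambda_\nu)^{-1}\,q^{t^2+\det\nu}.
\end{aligned}
\end{equation}

\subsection{Approximation by classical forms}

\begin{proposition}\label{approx}
Let $\phi$ be fixed by $\widetilde K$, let $f\in\pi_x^p$, and let $S\subset I$. For every $r$ there is a classical cusp form $h$, fixed by $\widetilde K$, such that
\[
[h]\equiv c^S(\phi,f)\pmod{p^r}\qquad\text{on }\Xi\times\widetilde G .
\]
Its weight is $\kappa+\frac32$, with $\kappa\equiv S\bmod2$ and all $\kappa_v\ge1$.
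\end{proposition}
\begin{proof}
It suffices to treat $\Theta(\phi)=\Theta_S(\phi,\beta)$ with $W$-valued data. We omit the factor $\vol(\widehat\Gamma)$. Call a series that depends on $\Phi$ \emph{modular} if it is a $p$-adic cusp form that depends equivariantly on $\Phi$.

\emph{Step 1: $H_l$ is modular.} Choose $j<j'$ with $\beta M_j\subset M_{j'}$ and $UM_{j'}\subset M_j$. Extend $\beta:M_j\to M_{j'}$ to an endomorphism of $M_{j'}$. Lift it to an endomorphism $\tilde\beta$ of $S_{l+j'm}(\Gamma,W)$. For every $\Phi$ and every $n\in p^2R_+$, \eqref{factorU} gives
\[
\Tr(T(\Phi,n)\tilde\beta)\equiv\Tr(T^\circ(\Phi,n)\beta)\pmod{p^r}.
\]
Now apply (S1), and use (H2) to keep only the terms with $p^2\mid n$.

\emph{Step 2.} The functions $t+\lambda$ and $n=t^2-\lambda^2$ are coordinates on the compact set
\[
\{(t,\lambda)\in(\cO_p^\times)^2: t\equiv\lambda\bmod p^2\}.
\]
By Step 1 for all $l$, (H2) and the density of polynomials, the series \eqref{H} remains modular when $(t+\lambda)^{l-1}(2\lambda)^{-1}$ is replaced by any continuous function on this set.

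For $a\in(\cO_p/p^2)^\times$, let $\Theta^a$ be the part of $\Theta$ with $\lambda_\nu\equiv a$. Put $\theta(\phi^0)=\sum_{t\in R}\phi^0(t)q^{t^2}$, and let $\theta^a$ be its part with $t\equiv a$. We conclude that $\theta^a(\phi^0)\Theta^a(\phi)$ is modular.

\emph{Step 3: $\theta(\phi^1)\Theta(\phi)$ is modular of weight $S+2$.} The series $b=\theta^a(\phi^0)^2$ and $\theta^a(\phi^0)\theta(\phi^1)$ are $p$-adic forms, by (H1). So $b\cdot\theta(\phi^1)\Theta^a(\phi)$ is a $p$-adic form, by Step 2.

As $\phi^0$ varies, the common zero locus of the forms $b$ modulo $p$ is a proper closed subset of the Igusa tower, stable under $\SL_2(\A)$. By (H4) it is empty. We may therefore divide by $b$ on the open set where $b$ is invertible, and glue by the $q$-expansion principle. This shows that $\theta(\phi^1)\Theta^a(\phi)$ is a $p$-adic form, equivariant in $\phi^1\otimes\phi$.

Sum over $a$. The sum is homogeneous of degree $S$ under scaling of $(t,\nu)$ by $R_+^\times$, which is dense in $\cO_p^\times$. By equivariance it has weight $S+2$, just as a quaternary theta series of that degree does. All its tame translates have constant term zero, so it is cuspidal.

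\emph{Step 4.} The forms $\theta(\phi^1)^2$ have no common zero on the ordinary locus modulo $p$. This follows from (H4) in the interior, and from their constant terms at the cusps. Choose finitely many $\theta_i$ whose squares have this property. As the ordinary locus is affine, there are functions $b_i$ with $\sum_ib_i\theta_i^{2m}\equiv1\bmod p^r$.

By Step 3 and (H3), there are classical cusp forms $g_i$ of a common weight $S+1+jm$, with $j\geq1$, such that $g_i\equiv b_i\theta_i^{2m-2}(\theta_i\Theta)$. Put $h=\sum_i\theta_ig_i$. Then
\[
\tilde gh\equiv\Theta(\omega(\tilde g)\phi)\pmod{p^r}\qquad\text{for all }\tilde g\in\widetilde G .
\]
Since $\delta_\xi^{jm}\equiv1$, this is the required congruence. The level of $h$ does not depend on $r$. Averaging over $\widetilde K$ therefore costs only a bounded power of $p$.
\end{proof}

\section{Toric periods in completed cohomology}\label{toric}

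In \S\ref{hecke} and \S\ref{signs} we first work over the integers $\cO$ of a large finite extension $E/\QQ_p$, with uniformizer $\varpi$. The conclusions persist under completed base change to $W$.

\subsection{The Hecke algebra}\label{hecke}
Let $\mathcal C=C^\infty(\Omega,E/\cO)_\m$. Its dual $\mathcal C^\vee$ is finite projective over $\cO[[G(\cO_p)]]$. Let $\eta_v,\eta_v'$ be the characters in (NA), viewed as characters of the diagonal torus $D_v\simeq\QQ_p^\times$ of $G(F_v)$. We use the following results of Pa\v sk\=unas \cite{Pas} and Pan \cite[\S3]{Pan}.
\begin{itemize}
\item[(P1)] The ring $\TT$ is Noetherian and reduced, and $\mathcal C[\m]$ has finite length. Each irreducible subquotient of $\mathcal C$ is a tensor product over $v\mid p$ of constituents of the principal series ${\rm Ind}\,\eta_v$ and ${\rm Ind}\,\eta_v'$.
\item[(P2)] Call a closed point $y$ of $\TT[1/p]$ \emph{locally irreducible} if its Galois representation is absolutely irreducible at every $v\mid p$. Its eigenspace in the continuous functions on $\Omega$ is then a nonzero finite direct sum of copies of a Banach representation $\Pi_y=\widehat\bigotimes_v\Pi_{y,v}$, independent of $K$. The semisimplified reduction of $\Pi_{y,v}$ is contained in $({\rm Ind}\,\eta_v\oplus{\rm Ind}\,\eta_v')^{\rm ss}$.
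\end{itemize}

The next lemma is essentially known. The argument for (i) is that of \cite{EP}, and the lower bound in (ii) is Pan's.

\begin{lemma}\label{dim}
\begin{enumerate}
\item[i)] Locally irreducible classical points are Zariski dense in ${\rm Spec}\,\TT$.
\item[ii)] Every component of ${\rm Spec}\,\TT$ has dimension $2d+1$.
\item[iii)] Non-zero-divisors of $\TT$ act surjectively on $\mathcal C$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $K_n\subset G(\cO_p)$ be the $n$-th congruence subgroup. An elliptic element of the Lie algebra defines a character $\psi_n$ of $K_n/K_{2n}$ that occurs only in representations supercuspidal at every $v\mid p$.

Suppose that $s\ne0$ in $\TT$ vanishes at all weight two points that are supercuspidal at every $v\mid p$. Divide $s$, as an operator on $\cO$-valued continuous functions, by the largest possible power of $\varpi$. The result kills the $\psi_n$-equivariant functions. Since $\psi_n$ has $p$-power order, these reduce onto all $K_n$-invariant functions in characteristic $p$. This holds for every $n$, so the operator is zero modulo $\varpi$. This is a contradiction.

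ii), iii) Let $M'\subset\mathcal C^\vee$ be a nonzero closed $\TT[G(F_p)]$-submodule killed by an ideal $J$. It lies in a projective module, so its canonical dimension is $3d+1$. Its quotient by a system of parameters of $\TT/J$ has finite length by (P1), and so has dimension at most $d$. Each parameter lowers the dimension by at most one \cite[Appendix A]{GN}. Therefore
\begin{equation}\label{lower}
\dim\TT/J\ge2d+1 .
\end{equation}
This applies to the minimal primes of $\TT$.

CM points lie in finitely many closed subsets of dimension at most $d+1$. So each component contains a non-CM classical point $y$. There $H^1_f(F,\ad\rho_y)=0$ by \cite{NT}. The local quotient $H^1/H^1_f$ has dimension $2$ at $v\mid p$ and $0$ elsewhere, because $\pi_y$ is generic. So the tangent space of $\TT[1/p]$ at $y$ has dimension at most $2d$. This proves (ii).

If $s$ is a non-zero-divisor, then $\dim\TT/s\le2d$. So $\mathcal C^\vee[s]=0$ by \eqref{lower}, which is (iii).
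\end{proof}

\begin{corollary}\label{univ}
For each $W$-valued $\phi$ there is a coefficient system $\mathbf c^S(\phi)$, with values in $\TT[1/p]$ and bounded denominators, that specializes to $c^S(\phi,f_x)$ at every classical point $x$.
\end{corollary}
\begin{proof}
For a finite set $Z$ of classical points, let $\TT_Z$ be the corresponding quotient of $\TT$. It is finite and free over $W$. By Lemma \ref{dim}(i) and Chevalley's theorem, $\TT=\varprojlim_Z\TT_Z$.

The $P_x$ have a common level. For diagonal $u$, each coefficient of $(P_x)_u$ is either $0$ or the value at $x$ of some $T_{\mathfrak n}/{\rm N}\mathfrak n$. Apply the $q$-expansion principle after composing with linear forms $\TT_Z\to W$. It follows that the values of $(P_x)_{x\in Z}$ at any ordinary $W$-point lie in $\TT_Z$.
\end{proof}

\subsection{Decomposition by signs}\label{signs}
Let $D=\prod_vD_v$, with maximal compact subgroup $D_0$, so that $D/D_0\simeq\ZZ^d$. Let $\cN$ be the $\m$-part of the module of $D$-invariant $\cO$-valued measures on $\Omega/D_0$. The Weyl elements $w_v$ act on it. Let $\cN^S$ be the summand on which $w_v=-1$ exactly for $v\in S$.

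Let $y$ be crystalline of weight $2k$ and sign $S$. By Jacquet--Langlands, a vector $f\in(\pi_y^p)^K$ is a form on $B$ with values in harmonic polynomials of multidegree $k-1$ on $B^{{\rm tr}=0}\otimes_\QQ\CC$. Put
\[
\hat f(u)=f(u)\bigl(u_p\diag(1,-1)u_p^{-1}\bigr).
\]
This is a continuous function on $\Omega/D_0$, and $w_v\hat f=(-1)^{k_v-1}\hat f$. Integration defines a map on the fibre at $y$,
\[
{\rm ev}_y:\cN^S\otimes_{\TT,y}\CC_p\longrightarrow\bigl((\pi_y^p)^K\bigr)^* .
\]

\begin{proposition}\label{rank}
The $\TT$-module $\cN^S$ is finitely generated and torsion-free. If $y$ is crystalline of sign $S$ and locally irreducible, then ${\rm ev}_y$ is either zero or injective.
\end{proposition}
\begin{proof}
The orbits of $D_v$ on $\mathbb P^1$ give an exact sequence
\[
0\to C_c^\infty(D_v)\to{\rm Ind}\,\eta\to\eta\oplus\eta^{-1}\to0 .
\]
A nontrivial character of $D_v$ has no cohomology. The cohomology of $C_c^\infty(D_v)$ is a line in degree one. The element $w_v$ fixes $1\in\mathbb P^1$ and acts on the fibre there by $\eta(-1)$. It acts on $D_v/D_{v,0}$ by $-1$. So for $\eta\ne1$, the cohomology $H^*(D_v,{\rm Ind}\,\eta)$ is a line in degree one, on which $w_v=-\eta(-1)$. If ${\rm Ind}\,\eta$ is reducible, its one-dimensional constituent has no cohomology.

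The product $\eta_v\eta_v'$ is the cyclotomic character, so $\eta_v(-1)=-\eta_v'(-1)$. The two principal series at $v$ thus give opposite signs.

By (NA), (P1) and the K\"unneth formula, every subquotient of $\mathcal C$ has $D$-cohomology only in degree $d$. So $H^d(D,-)$ is exact on these subquotients. Since $D_0$ acts freely on $\Omega$, the module $\mathcal C$ is $D_0$-acyclic. Hence
\[
H^d(D,\mathcal C)^\vee=\bigl((\mathcal C^{D_0})_{D/D_0}\bigr)^\vee=\cN ,
\]
with the Weyl action twisted by its sign character. By exactness, $\cN/\m=H^d(D,\mathcal C[\m])^\vee$ is finite. This gives finite generation. Torsion-freeness follows from exactness and Lemma \ref{dim}(iii).

Enlarge $E$, and write the eigenspace at $y$ as $\Pi_y\otimes Q$, using (P2). Let $\Pi_y^\circ$ be the unit ball, and put $\cN(\Pi_y)=H^d(D,\Pi_y/\Pi_y^\circ)^\vee[1/p]$. By exactness, the fibre of $\cN$ at $y$ is $\cN(\Pi_y)\otimes Q^*$. By (P2) and the sign computation, $\dim\cN(\Pi_y)^S\le1$.

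The map ${\rm ev}_y$ is the tensor product of the identity of $Q^*$ with a linear map on $\cN(\Pi_y)^S$. It is therefore zero or injective.
\end{proof}

\subsection{Theta series with values in $\cN^S$}
Let $a\in F_+$, with $a=b^2$ for some $b\in\cO_p^\times$. Let $\omega_a$ be the Weil representation of $(V,a\det)$, and let $\phi\in\cS(V(\A))$ be $W[1/p]$-valued. For $(\xi,\tilde g)\in\Xi\times\widetilde G$, consider the function
\[
u\longmapsto\chi_a(\det u)\sum_\nu(\omega_a(\tilde g)\phi)\bigl((u^p)^{-1}\nu u^p\bigr),
\]
where $\nu\in B^{{\rm tr}=0}$ satisfies $u_p^{-1}\nu u_p=b^{-1}\diag(\delta_\xi,-\delta_\xi)$. Average it over $K$. The result is a $D$-invariant function on $\Omega$, supported on finitely many $D_0$-orbits. View it as a sum of point masses on $\Omega/D_0$, and let
\[
A_{a,\phi}(\xi,\tilde g)\in\cN^S[1/p]
\]
be its projection.

Let $y$ be crystalline of sign $S$, and let $f\in(\pi_y^p)^K$. Write $\theta_a(\phi,f)\in S(\pi_y)$ for the theta lift of $f\otimes\chi_a$, with the standard function at $p$. The group $G(\cO_p)$ acts transitively on the elements of $V(\cO_p)$ of determinant $\xi/a$, with stabilizer $D_0$. The definition of the theta series therefore gives
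\begin{equation}\label{pair}
{\rm ev}_y(A_{a,\phi})(f)=b^{k-1}\,[\theta_a(\phi,f)] .
\end{equation}

\section{Factorization of $p$-adic $L$-functions}\label{fact}

\subsection{Factorization: $4=2+2$}
Fix $S$. Fix a $W$-valued $\phi$ that is standard outside $\Sigma$, and a group $\widetilde K$ as in (W3) that fixes it. Write $\mathbf c=\mathbf c^S(\phi)$.

By (W3), there is a level $K'\subset K$, maximal outside $\Sigma$, at which every $\pi$ with $S(\pi)^{\widetilde K}\neq0$ has fixed vectors. Let $\TT'\twoheadrightarrow\TT$ be its Hecke algebra. By Lemma \ref{dim}(ii), each component of $\TT$ is a component of $\TT'$. Let $\cY$ be the set of crystalline points $y$ of $\TT'$ of sign $S$ for which
\[
\mathcal H(y):=\{[h]:h\in S(\pi_y)^{\widetilde K}\}\neq0 .
\]

\begin{lemma}\label{relations}
Let $s_i\in\TT'$ and $\iota_i\in\Xi\times\widetilde G$ be finite families. Suppose that $\sum_is_i(y)c(\iota_i)=0$ for all $y\in\cY$ and all $c\in\mathcal H(y)$. Then $\sum_is_i\mathbf c(\iota_i)=0$ in $\TT[1/p]$.
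\end{lemma}
\begin{proof}
It suffices to check this at each classical point $x$ of $\TT$. By (W1), $\widetilde T_v$ acts on $\mathbf c(x)$ by $T_v(x)$. Choose $h$ with $[h]\equiv\mathbf c(x)\bmod p^r$, as in Proposition \ref{approx}.

The module generated by $h$ over $W[\widetilde T_v]_{v\notin\Sigma\cup I}$ is finite over $W$, so it is the sum of its localizations. Only the localization at $\m$ contributes modulo $p^r$. We may thus replace $h$ by its $\m$-component. Then $\TT'$ acts on $h$, and by continuity $[sh]\equiv s(x)\mathbf c(x)$ for all $s\in\TT'$.

By (W2), $h$ is a sum of eigenforms belonging to points of $\cY$. So $\sum_i[s_ih](\iota_i)=0$. Now let $r\to\infty$.
\end{proof}

\begin{proposition}\label{generic}
Let ${\rm Spec}\,\II$ be a component of ${\rm Spec}\,\TT$ on which $\mathbf c\ne0$. It contains a Zariski dense set of crystalline points $y$ of sign $S$ such that ${\rm ev}_y$ is injective and $\mathbf c(y)$ is a multiple of $[h_y(\phi)]$.
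\end{proposition}
\begin{proof}
Choose $s\in p\TT'$, nonzero in $\II$, that vanishes on all other components of $\TT'$. By Lemma \ref{dim}(i) and Proposition \ref{rank}, we may arrange that all closed points of $\II[1/s]$ are locally irreducible and that $\cN^S[1/s]$ is free. Let $\cY_s=\{y\in\cY:s(y)\ne0\}$.

The set $\cY_s$ is dense in ${\rm Spec}\,\II$. Otherwise some element of $\TT'$, nonzero in $\II$, would vanish on $\cY$. Lemma \ref{relations} would then give $\mathbf c=0$ on $\II$.

Let $y\in\cY_s$. Since $y$ is crystalline at level $K'$, the representation $\Pi_y$ contains the corresponding algebraic representation of $G(\cO_p)$. By (P2), $y$ is then crystalline at level $K$ as well. By Lemma \ref{span} and averaging, $\mathcal H(y)$ is spanned by the systems $[\theta_a(\phi',f)]$, where $f\in(\pi_y^p)^K$ and $\phi'$ is fixed by $\omega_a(\widetilde K)$. In particular ${\rm ev}_y\ne0$, by \eqref{pair}. So ${\rm ev}_y$ is injective, by Proposition \ref{rank}.

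Let $\mathcal H$ be the $\II[1/s]$-span of the systems $\ell\circ A_{a,\phi'}$, where $\ell:\cN^S\to\II[1/s]$ is linear and $\phi'$ is fixed by $\omega_a(\widetilde K)$. We claim that its specializations at $y\in\cY_s$ span exactly $\mathcal H(y)$. Indeed, by freeness the specializations of the $\ell$ span the dual of the fibre. By injectivity of ${\rm ev}_y$, every element of that dual is integration against some $\hat f$. The claim now follows from \eqref{pair}.

By (W3) and the density of $\cY_s$, the module $\mathcal H$ has finite rank $n$. After replacing $s$ by a multiple, we can find $c_1,\dots,c_n\in\mathcal H$ and indices $\iota_1,\dots,\iota_n$ such that $(c_i(\iota_j))$ is the identity matrix. For each index $\iota$, the relation
\[
c(\iota)=\sum_ic_i(\iota)\,c(\iota_i)
\]
holds for all $c\in\mathcal H$. Its specialization therefore holds on $\mathcal H(y)$ for $y\in\cY_s$. After multiplication by a power of $s$, it holds on $\mathcal H(y)$ for every $y\in\cY$. Lemma \ref{relations} gives $\mathbf c=\sum_i\mathbf c(\iota_i)c_i$ over $\II[1/s]$. Hence $\mathbf c(y)\in\mathcal H(y)$ for $y\in\cY_s$.

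Finally, $\mathbf c(y)$ is the image of $\phi\otimes f_y$ under the equivariant map $c^S$ on the irreducible module $\sigma(\pi_y)$. If it is nonzero, Lemma \ref{span} shows that $c^S$ comes from an embedding $\sigma(\pi_y)\to S(\pi_y)$. By (W2), this embedding is a multiple of the one that defines $h_y$.
\end{proof}

It remains to pass from a dense set of points to all of them.

\begin{proof}[Proof of Theorem \ref{GKZ}]
Let $S$ be the sign of $x$. We must show that
\begin{equation}\label{goal}
c^S(\phi,f_x)=\mathscr C(x)\,[h_x(\phi)]\qquad\text{for all }\phi .
\end{equation}
We have $\varepsilon(\pi_x)=(-1)^{|S|}\varepsilon^p(\pi_x)$, because $d$ is even. If $\varepsilon(\pi_x)=-1$, both sides of \eqref{goal} vanish, by \eqref{parity}.

Suppose that $\varepsilon(\pi_x)=1$. Since $\sigma(\pi_x)$ is irreducible, it suffices to prove proportionality for a single $\phi$ with $h_x(\phi)\ne0$. We take it to be $W$-valued and standard outside $\Sigma$.

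By \cite{FH}, there is $a\in F_+\cap\cO_p^{\times2}$ that is a square at each $v\in\Sigma$ and has $L(\frac12,\pi_x\otimes\chi_a)\ne0$. At these places we identify $\omega_a$ with $\omega$ by scaling.

Put $F_\Sigma=\prod_{v\in\Sigma}F_v$. There is a compactly supported measure $\epsilon$ on the upper triangular subgroup of $G(F_\Sigma)$ that acts in every Kirillov model as a projector onto the line spanned by $\bigotimes_v\mathbf 1_{\cO_v^\times}$. It restricts a function to the units and then averages. Compose $\epsilon$ with a translation so that $\epsilon f\ne0$ for some $f\in(\pi_x^p)^K$. Let $\check\epsilon$ be its image under inversion, and put
\[
\phi'=\check\epsilon\,\phi_\Sigma\otimes\phi'^{\Sigma}.
\]
Here $\phi'^\Sigma$ is spherical for $\omega_a$, and is chosen so that $\theta_a(\phi',f)\ne0$. This is possible by (W5).

Let $y$ be any crystalline point of sign $S$, and let $f'\in(\pi_y^p)^K$. Then $\theta_a(\phi',f')$ is a multiple of $h_y(\phi)$. Indeed, it lies in $\sigma(\pi_y)$ by (W5), it is spherical outside $\Sigma$, and its component at $\Sigma$ is the class of $\phi_\Sigma\otimes\epsilon f'$.

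Put $A=A_{a,\phi'}$. We claim that, for all indices $\iota$ and $\iota'$,
\begin{equation}\label{exchange}
\mathbf c(\iota)\,A(\iota')=\mathbf c(\iota')\,A(\iota)\qquad\text{in }\cN^S[1/p].
\end{equation}
By torsion-freeness, it is enough to check this at the generic point of each component. It is trivial on components where $\mathbf c=0$. On the others, use the dense set of Proposition \ref{generic}. At such a point $y$, both $\mathbf c(y)$ and all the systems ${\rm ev}_y(A)(f')$ are multiples of $[h_y(\phi)]$. So ${\rm ev}_y$ kills the difference of the two sides. As ${\rm ev}_y$ is injective, the claim follows.

Now specialize \eqref{exchange} at $x$ and integrate against $\hat f$. The system ${\rm ev}_x(A)(f)$ is a nonzero multiple of $[h_x(\phi)]$, so we obtain \eqref{goal}.
\end{proof}

\begin{corollary}\label{opposite}
If $x$ is crystalline of sign $I\setminus S$ and $L(\frac12,\pi_x)=0$, then $\Theta_S(\phi,f_x)=0$ for all $\phi$.
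\end{corollary}
\begin{proof}
Fix $\xi\in\Xi$ and put $\chi=\chi_{-\xi}$. This character is trivial at $p$, so Theorem \ref{GKZ} applies to $\pi_x\otimes\chi$ at a suitable level. The primitive of $f_x\otimes\chi$ is $u\mapsto\chi(\det u)(P_x)_u$.

Fix $\nu_0\in V(R)$ of determinant $\xi$. Choose $\phi'$ such that
\[
\phi'(u\nu_0u^{-1})=\chi(\det u)\,\phi(u\nu_0u^{-1})\qquad(u\in G(\A)).
\]
This is well defined, since $\chi\circ\det$ is trivial on the stabilizer of $\nu_0$. If $\nu=\gamma\nu_0\gamma^{-1}$ with $\gamma\in\GL_2(F)$, then $\lambda_\nu/\lambda_{\nu_0}$ is the vector of signs of $\det\gamma$. By reciprocity, $(\lambda_\nu/\lambda_{\nu_0})^I=\chi|_{\A^\times}(\det\gamma)$.

It follows that $a_\xi(\Theta_S(\phi,f_x))$ is a multiple of $a_\xi(\Theta_{I\setminus S}(\phi',f_x\otimes\chi))$. By \eqref{goal} and $G(\A)$-invariance, the latter is a multiple of the $\xi$-th coefficient of a form in $S(\pi_x\otimes\chi)$. This vanishes by (W4).
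\end{proof}

\subsection{Putting the pieces together: $8=6+2$}
For $j\in\ZZ^I$, put $\vartheta_j(\phi^0)=\sum_{t\in R^\times}\phi^0(t)\,t^jq^{t^2}$. On $p$-adic cusp forms for $\SL_2$, the ordinary projector is given by
\[
a_n(eH)=\lim_Na_{np^{2N!}}(H).
\]
Ordinary forms of weight $l$ are classical \cite{Hi}. Let $e_\tau$ be $e$ followed by the projection onto the forms whose spherical Hecke eigenvalues for $\SL_2$ agree almost everywhere with those of $\tau$.

The product $\vartheta_{l-2-S}(\phi^0)\,\Theta_S(\phi,f_x)$ is a $p$-adic cusp form. To see this, use Proposition \ref{approx} and approximate $t^j$ by locally constant functions. By homogeneity, its weight is $l$.

\begin{proposition}\label{spectral}
There are finitely many triples $(\phi_i^0,\phi_i,n_i)$, with $n_i\in R_+^\times$, which depend on $(\tau,g,g^\vee)$ but not on $x$, such that
\[
\cL_p^g(x)=\sum_{S\subset I}\sum_ia_{n_i}\Bigl(e_\tau\bigl(\vartheta_{l-2-S}(\phi_i^0)\,\Theta_S(\phi_i,f_x)\bigr)\Bigr)
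\]
for every classical $x$.
\end{proposition}
\begin{proof}
Consider $p$-adic cusp forms on $\GL_2$ with the weight and central character of $\tau$. Their ordinary part is a multiplicity-free semisimple admissible $\GL_2(\A)$-module. By the density theorem, some test function $\varphi$ on $\GL_2(\A)$ acts on it as $g'\mapsto\langle g^\vee,{\rm pr}_\tau g'\rangle g$. Hence
\[
\cL_p^g(x)=\Tr(\varphi\,e\,P_x).
\]

Choose a level $K_1$ for $\varphi$ and for all the $P_x$, so small that $R_+^\times\cap\A^{\times2}\det K_1$ consists of squares. The components of the Shimura variety modulo the centre are indexed by $\A^\times/R_+^\times\A^{\times2}\det K_1$. The operators $e$ and $P_x$ preserve each component. So only the part of $\varphi$ with determinant in $R_+^\times\A^{\times2}\det K_1$ contributes to the trace.

This part acts as a finite sum of integrals over sets $\{\det=n_i^{-1}\}$, with $n_i\in R_+^\times$. By strong approximation, its action on the component of $u$ is
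\[
\sum_i\vol(\widehat\Gamma)\,T^\circ(\Phi_i^u,n_i),
\]
for Schwartz functions $\Phi_i$ independent of $u$. By the choice of $K_1$, this operator maps all forms on $X_\Gamma$ to forms on that component. Its trace against $eP_x$ can therefore be computed on $X_\Gamma$.

For large $N$, \eqref{factorU} gives $T^\circ(\Phi,n)U^{N!}=T^\circ(\Phi,np^{2N!})$. Let $H_l(\Phi,x)$ be the average over $u$ of $H_l(\Phi^u,(P_x)_u)$. After rescaling the $\Phi_i$, we obtain
\[
\cL_p^g(x)=\sum_ia_{n_i}\bigl(eH_l(\Phi_i,x)\bigr).
\]

We may replace $e$ by $e_\tau$ here. Indeed, at the levels involved, $e_\tau=se$ for a polynomial $s$ in spherical Hecke operators of $\SL_2$ at good places. We have $\varphi se=\varphi e$. On the standard function of $M_2(F_v)$, convolution with $s$ agrees with the action of $s$ through the Weil representation. This is Eichler's commutation relation. The replacement now follows from the equivariance of $H_l$.

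Write each $\Phi_i$ as a sum of pure tensors and use \eqref{H}. In the limit that defines $e$, the exponent $t^2-\lambda_\nu^2$ tends to $0$. So $\lambda_\nu/t$ approaches $\{\pm1\}^I$. In this limit, the factor $(t+\lambda_\nu)^{l-1}(2\lambda_\nu)^{-1}$, together with the condition $t\equiv\lambda_\nu$, may be replaced by
\[
(2t)^{l-2}\cdot\frac1{2^d}\sum_{S\subset I}\lambda_\nu^S\,t^{-S}\qquad(t\in R^\times).
\]
Absorbing the powers of $2$ into the $\phi_i^0$ completes the proof.
\end{proof}

With these data we define, for $x$ crystalline of weight $2k$,
\begin{equation}\label{FJ}
\mathcal P(x,\tau)=\sum_ia_{n_i}\Bigl(e_\tau\bigl(\vartheta_{l-k-1}(\phi_i^0)\,h_x(\phi_i)\bigr)\Bigr).
\end{equation}
In the balanced range, $\vartheta_{l-k-1}$ is the $q$-expansion of a nearly holomorphic unary theta series. A nearly holomorphic form and its holomorphic projection have the same ordinary projection. So \eqref{FJ} is a sum of Petersson products on $\SL_2$ of forms $\vartheta\cdot h_x$ against forms in $\tau$. These are the Fourier--Jacobi periods evaluated in \cite{Qiu}.

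\begin{proof}[Proof of Theorem \ref{main}]
Define $\cL_p^S(x)$ to be the $S$-th summand in Proposition \ref{spectral}. It is a fixed finite linear combination of limits of coefficients of products $\vartheta\cdot\Theta_S$. By Corollary \ref{univ}, these coefficients lie in $\TT[1/p]$ and have bounded denominators. They converge at every classical point, hence in each $\TT_Z$, and hence in $\TT$. So $\cL_p^S\in\TT\otimes_W\CC_p$.

Part (i) follows from \eqref{parity}, and part (iii) from Corollary \ref{opposite}.

For (ii), equation \eqref{goal} gives
\[
a_\xi(\Theta_S(\phi,f_x))=\mathscr C(x)\,\delta_\xi^{S-k+1}\,a_\xi(h_x(\phi))\qquad(\xi\in\Xi).
\]
Only exponents $t^2+\xi$ that tend to $0$ contribute to $e_\tau$. As $t$ is a unit, they have $\xi\in\Xi$. Since $S-k+1$ is even, $\delta_\xi^{S-k+1}$ may be replaced by $t^{S-k+1}$ in the limit. This turns $\cL_p^S(x)$ into $\mathscr C(x)\mathcal P(x,\tau)$.

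For (iv), suppose that $\cL_p^S\neq0$ on a component. Then $c^S$ is nonzero on $\sigma(\pi_x)$ for some classical point $x$ of that component. By irreducibility, $c^S(\phi,f_x)\ne0$ for some $W$-valued $\phi$ that is standard outside $\Sigma$. Proposition \ref{generic} now applies.
\end{proof}

\begin{thebibliography}{BCPV}
\bibitem[BDP]{BDP} M. Bertolini, H. Darmon, K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).
\bibitem[BDV]{BDV} M. Bertolini, H. Darmon, R. Venerucci, \emph{Heegner points and Beilinson--Kato elements: a conjecture of Perrin-Riou}, Adv. Math. 398 (2022).
\bibitem[Bl]{Bl} D. Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative geometry and number theory, Vieweg, 2006.
\bibitem[BKNO]{BKNO} A. Burungale, S. Kobayashi, K. Nakamura, K. Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.
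\bibitem[BC]{BC} K. B\"uy\"ukboduk, D. Casazza, \emph{On the Artin formalism for triple product $p$-adic $L$-functions: Super-factorization}, arXiv:2301.08383.
\bibitem[BCPV]{BCPV} K. B\"uy\"ukboduk, D. Casazza, A. Pal, C. de Vera-Piquero, \emph{On the Artin formalism for triple product $p$-adic $L$-functions: Chow--Heegner points vs. Heegner points}, arXiv:2409.08645.
\bibitem[BS]{BS} K. B\"uy\"ukboduk, R. Sakamoto, \emph{On the Artin formalism for triple product $p$-adic $L$-functions}, companion article to \cite{BC}.
\bibitem[Ch]{Ch} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995).
\bibitem[Da]{Da} S. Dasgupta, \emph{Factorization of $p$-adic Rankin $L$-series}, Invent. Math. 205 (2016).
\bibitem[EP]{EP} M. Emerton, V. Pa\v sk\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. 7 (2020).
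\bibitem[FH]{FH} S. Friedberg, J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995).
\bibitem[GS]{GS} W. T. Gan, G. Savin, \emph{Representations of metaplectic groups I}, Compos. Math. 148 (2012).
\bibitem[GN]{GN} T. Gee, J. Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[Gr]{Gr} B. Gross, \emph{On the factorization of $p$-adic $L$-series}, Invent. Math. 57 (1980).
\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen, D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).
\bibitem[HT]{HT} M. Harris, J. Tilouine, \emph{$p$-adic measures and square roots of special values of triple product $L$-functions}, Math. Ann. 320 (2001).
\bibitem[Hi]{Hi} H. Hida, \emph{$p$-adic automorphic forms on Shimura varieties}, Springer, 2004.
\bibitem[Hs14]{Hs2} M.-L. Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. 19 (2014).
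\bibitem[Hs21]{Hs} M.-L. Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. 143 (2021).
\bibitem[Ic]{Ich} A. Ichino, \emph{Pullbacks of Saito--Kurokawa lifts}, Invent. Math. 162 (2005).
\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978).
\bibitem[Ko]{Ko} M. Koike, \emph{On some $p$-adic properties of the Eichler--Selberg trace formula}, Nagoya Math. J. 56 (1975).
\bibitem[NT]{NT} J. Newton, J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem[Pan]{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).
\bibitem[Pa\v s]{Pas} V. Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES 118 (2013).
\bibitem[Qiu]{Qiu} Y. Qiu, \emph{Periods of Saito--Kurokawa representations}, Int. Math. Res. Not. (2014).
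\bibitem[Sh63]{Sh1} H. Shimizu, \emph{On traces of Hecke operators}, J. Fac. Sci. Univ. Tokyo 10 (1963).
\bibitem[Sh72]{Sh2} H. Shimizu, \emph{Theta series and automorphic forms on $\GL_2$}, J. Math. Soc. Japan 24 (1972).
\bibitem[Wa80]{Wa1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980).
\bibitem[Wa91]{Wa2} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991).
\bibitem[Za]{Za} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627 (1977).
\end{thebibliography}

\end{document}
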